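\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\He}{He}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{Vector rogue wave patterns at arbitrary multiple roots of generalized mixed Adler--Moser polynomials: a sharp bound and the complete list of limit profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study high-order vector rogue waves (RWs) of the $n$-component nonlinear Schr\"odinger equation ($n$-NLSE) with internal parameters $d_{l,j}=\kappa_{l,j}A^{j}$, $A\to\infty$. Their patterns are governed by generalized mixed Adler--Moser (GMAM) polynomials. No assumption is made on the index vector, on the $\kappa_{l,j}$, or on the multiplicities of the roots. We prove that every wave of the pattern away from the origin has staircase type $(p,p-1,\ldots,1)$ with $p\le\lfloor (n+1)/2\rfloor$, however large the order of the solution and the multiplicity of the root are. We list these limit profiles explicitly and show that each one occurs. In particular, nonzero roots always split into first-order RWs if and only if $n\le2$. We also describe the cluster produced by a nonzero multiple root. It is governed by a Wronskian--Hermite polynomial at the scale $A^{1/2}$, and by Adler--Moser polynomials at the smaller scales. For the Manakov system it always consists of first-order RWs at the roots of a generalized Okamoto polynomial.
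\end{abstract}

\begin{keyword}
$n$-NLSE \sep RW pattern \sep GMAM polynomial \sep Multiple root \sep Core partition \sep Limit profile
\end{keyword}
\end{frontmatter}

\section{Introduction}

Rogue waves (RWs) are disturbances of a wave train that are localized in both space and time. Their basic mathematical models are the rational solutions of the focusing nonlinear Schr\"odinger equation (NLSE), namely the Peregrine wave \cite{Peregrine} and its higher-order analogues \cite{OhtaYang}. The multi-component equation has a much larger supply of such solutions \cite{ZLY,ZHFW}.

When its internal parameters are large, a high-order RW breaks into a pattern that follows the roots of a special polynomial. For one large parameter, Yang and Yang found the Yablonskii--Vorob'ev hierarchy in the scalar equation \cite{YY21} and the Okamoto hierarchies in the Manakov system \cite{YY23}. Zhang et al.\ treated three and four components \cite{ZHFW}. For several large parameters the scalar patterns follow Adler--Moser polynomials \cite{YY24}. Lin and Ling studied special multiple roots of these polynomials \cite{LL24}. Yang and Yang then settled the scalar problem for parameters of single-power form: every nonzero multiple root produces a triangle of first-order RWs, of diameter $\cO(A^{1/3})$ \cite{YY25}.

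For the $n$-NLSE, Lin and Ling \cite{LL25} introduced the generalized mixed Adler--Moser (GMAM) polynomials and showed that simple roots give first-order RWs. They also treated one special multiple root, for nonincreasing index vectors and with correction terms added to the parameters. They left general multiple-root (MR) patterns as an open problem. Later work on vector patterns concerns polynomials whose roots, or nonzero roots, are proved or assumed to be simple \cite{CWWZ,WZ,DLL}. We know of no earlier result that says which waves a general nonzero multiple root produces when $n\ge2$.

This paper answers that question for all single-power parameters $d_{l,j}=\kappa_{l,j}A^j$. The scalar answer extends to $n=2$, with a different cluster geometry, and it fails for every $n\ge3$. Higher-order RWs can then persist at distance of order $A$ from the origin. However, their size is bounded in terms of $n$ alone, and they form an explicit family, every member of which occurs. The mechanism is a differential equation in $A$. A RW corresponds to a space of polynomials invariant under $\partial_z^{n+1}$, and the equation forces each escaping wave to be invariant under a second operator as well.

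Several tools come from earlier work. Invariant subspaces as a description of reduced KP solutions are classical \cite{SW}, and the polynomial ones were labelled by partitions in \cite{KvdL}. Large-time patterns with an outer Wronskian--Hermite region, and with inner triangles or rings, were found for KP-I lumps in \cite{YYlump,YYring}. Our main new results are the bound in Theorem \ref{thm:pattern}(3) and the classification in Theorem \ref{thm:list}.

Section \ref{sec:model} recalls the solutions, and Sec.\ \ref{sec:gmam} attaches a partition to each root of a GMAM polynomial. The asymptotic results are stated in Sec.\ \ref{sec:asym}, illustrated in Sec.\ \ref{sec:ex}, and proved in Sec.\ \ref{sec:proofs}. Section \ref{sec:con} contains the conclusions.

\section{Model and vector RW solution}\label{sec:model}

Put $r=n+1$. We consider
\begin{equation}
\ii\mathbf q_t+\tfrac12\mathbf q_{xx}+\|\mathbf q\|_2^2\,\mathbf q=\mathbf 0,\qquad \mathbf q=[q_1,\ldots,q_n]^T,
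\end{equation}
on the background used in \cite{ZLY,LL25}. For a fixed nonreal $\lambda_0$, this background is
\[
q_k^{[0]}=a_k\ee^{\ii b_kx+\ii(\|\mathbf a\|_2^2-b_k^2/2)t},\qquad
a_k=\frac{2\Im\lambda_0}{r}\csc\frac{k\pi}{r},\qquad
b_k=\frac{2\Im\lambda_0}{r}\cot\frac{k\pi}{r}-2\Re\lambda_0 .
\]
At $\lambda=\lambda_0$, the characteristic equation $2\lambda=\chi-\sum_k a_k^2/(\chi+b_k)$ has the $r$-fold root $\chi_0=2\Re\lambda_0+2\ii\Im\lambda_0/r$. It can therefore be written as $2(\lambda-\lambda_0)=(\chi-\chi_0)^r/\prod_k(\chi+b_k)$. Since $a_k$ and $b_k$ are real, the same identity holds with $\lambda_0^*,\chi_0^*$ in place of $\lambda_0,\chi_0$. We choose the local parameter $\eps$ by $\lambda=\lambda_0+(\lambda_0-\lambda_0^*)\eps^r$. Dividing the two identities and fixing the branch gives
\begin{equation}\label{w}
w(\eps):=\frac{\chi-\chi_0}{\chi-\chi_0^*}=\eps(1+\eps^r)^{-1/r}.
\end{equation}

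We identify the $(x,t)$-plane with $\C$ through $Z=-2\Im(\chi_0)(x+\chi_0t)$. Substituting $\chi-\chi_0=(\chi_0-\chi_0^*)w/(1-w)$ yields
\begin{equation}
s_Z(\eps):=\ii(\chi-\chi_0)x+\frac{\ii}{2}(\chi^2-\chi_0^2)t
=\frac{w\,\Re Z}{1-w}+\frac{\ii\,w\,\Im Z}{(1-w)^2}=\sum_{j\ge1}\sigma_j(Z)\eps^j .
\end{equation}
The $\sigma_j$ are real-linear in $Z$, and
\begin{equation}\label{sigma}
\sigma_j(Z)=\Re Z+\ii j\,\Im Z\quad(1\le j\le r),\qquad
\sigma_3(Z)=\tfrac12(\Re Z+5\ii\,\Im Z)\quad(r=2).
\end{equation}
Thus $\sigma_1(Z)=Z$, and both $\sigma_2(Z)$ and $\sigma_3(Z)$ are nonzero whenever $Z\ne0$.

Let $\cN=[N_1,\ldots,N_n]$ be a vector of nonnegative integers with sum $N$. Let $\mathcal J$ be the set of pairs $(l,j)$ with $j=l+r(i-1)$ and $1\le i\le N_l$. Put $d_l(\eps)=\sum_{j\ge1}d_{l,j}\eps^j$, $y_0=1$ and $y_k(\eps)=(\chi+b_k)/(\chi_0+b_k)$. By \cite[Theorem 1]{LL25}, the $n$-NLSE has the RW solutions
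\begin{equation}\label{sol}
q_k^{\cN}=q_k^{[0]}\frac{\det\mathbf M^{[k]}}{\det\mathbf M^{[0]}},\qquad
\mathbf M^{[k]}_{(l,j),(l',j')}=\sum_{v\ge0}\left([\eps^j]\,w^vy_k\ee^{s_Z+d_l}\right)^*[\eps^{j'}]\,w^vy_k^{-1}\ee^{s_Z+d_{l'}} .
\end{equation}
Here rows and columns are indexed by $\mathcal J$, and $[\eps^j]$ extracts a Taylor coefficient. Appendix A.1 translates the notation of \cite{LL25} into \eqref{sol}.

It is convenient to regard \eqref{sol} as a function of a space of polynomials. Write $\partial=\mathrm d/\mathrm dz$ and $e_m=z^m/m!$. On $\C[z]$ define the inner product
\[
\langle\phi,\psi\rangle=\sum_{v\ge0}\big(w(\partial)^v\phi\big)(0)^*\,\big(w(\partial)^v\psi\big)(0).
\]
For a subspace $U\subset\C[z]$ with basis $\phi_1,\ldots,\phi_N$, set
\begin{equation}
Q_k(U)=\frac{\det\langle y_k(\partial)\phi_i,\,y_k(\partial)^{-1}\phi_j\rangle}{\det\langle\phi_i,\phi_j\rangle},
\qquad
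\hat q_{k,U}(Z)=Q_k\big(\ee^{s_Z(\partial)}U\big).
\end{equation}
These quantities do not depend on the basis. We call $U$ \emph{admissible} if $\partial^rU\subset U$. The Wronskian $\Wr U$ is defined up to a constant factor, and we call $|U|=\deg\Wr U$ the \emph{size} of $U$.

\begin{lemma}\label{lem:dict}
\begin{enumerate}
\item[(a)] The space $U=\spn\{[\eps^j]\,\ee^{z\eps+d_l(\eps)}:(l,j)\in\mathcal J\}$ is admissible, and $q_k^{\cN}=q_k^{[0]}\hat q_{k,U}$.
\item[(b)] If $U$ is admissible and $1\in U$, then $\partial U$ is admissible, has the same Wronskian, and $\hat q_{k,\partial U}=\hat q_{k,U}$. Repeating this reduction brings every admissible space to the form in (a).
\item[(c)] As $Z\to\infty$, $\hat q_{k,U}(Z)=1-2\ii\,|U|\,\Im\big(y_k'(0)/Z\big)+\cO(|Z|^{-2})$.
\end{enumerate}
\end{lemma}

The proof is in Appendix A.2. By (c), waves of different sizes are different solutions. The waves of size one are the translates of the first-order RW
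\begin{equation}\label{first}
\hat q_k^{[1]}(Z)=\frac{(Z+y_k'(0))^*(Z-y_k'(0))+1}{|Z|^2+1}.
\end{equation}

\section{Root types of generalized mixed Adler--Moser polynomials}\label{sec:gmam}

For arbitrary complex constants $\kappa_{l,j}$, the GMAM polynomial of \cite{LL25} is the monic Wronskian
\begin{equation}\label{V}
W_{\cN}=\Wr V,\qquad V=\spn\Big\{[\eps^j]\exp\Big(z\eps+\sum_{i\ge1}\kappa_{l,i}\eps^i\Big):(l,j)\in\mathcal J\Big\}.
\end{equation}
The $\kappa_{l,i}$ with $r\mid i$ do not affect $V$. We write $\Gamma=\deg W_{\cN}$.

To a set $B=\{m_1<\cdots<m_N\}$ of nonnegative integers we attach the partition with parts $m_i-i+1$, and the space $E_B=\spn\{e_m:m\in B\}$. The partition is a $j$-\emph{core} if $m\in B$ and $m\ge j$ imply $m-j\in B$. The $2$-cores are the staircases $\delta_p=(p,p-1,\ldots,1)$.

The \emph{type} of a space $U$ is the partition attached to the set of degrees of its elements. It is a partition of $|U|$, and the reduction in Lemma \ref{lem:dict}(b) does not change it. In this way index vectors correspond bijectively to $r$-cores. The \emph{root type} $\mu(z_0)$ is the partition attached to the set of vanishing orders at $z_0$ of the elements of $V$.

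\begin{theorem}\label{thm:roots}
Let $\cN$ be any index vector, and let $\nu=(\nu_1\ge\nu_2\ge\cdots)$ be the type of $V$.
\begin{enumerate}
\item[(1)] For every $z_0$, the partition $\mu(z_0)$ is an $r$-core, and $W_{\cN}$ vanishes at $z_0$ to order $|\mu(z_0)|$.
\item[(2)] Suppose that $\kappa_{l,1}=\kappa_{1,1}$ and $\kappa_{l,i}=a^i/i$ for all $l$ and all $i>1$ with $r\nmid i$, where $a\ne0$. Then $\mu(a-\kappa_{1,1})=(\nu_2,\nu_3,\ldots)$, so the multiplicity at this point is $\Gamma-\nu_1$.
\end{enumerate}
\end{theorem}

This elementary theorem is proved in Sec.\ \ref{pf:roots}. For $n=1$, part (1) is the statement of \cite{YY25} that multiplicities are triangular numbers. Part (2) extends \cite[Theorem 2]{LL25} to all index vectors.

\section{Asymptotic analysis of RW patterns with arbitrary multiple roots}\label{sec:asym}

We fix $\cN\ne0$ and arbitrary $\kappa_{l,j}$, and take
\begin{equation}\label{single}
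d_{l,j}=\kappa_{l,j}A^j,\qquad A\to+\infty .
\end{equation}
We write $\hat q_k^A(Z)=q_k^{\cN}/q_k^{[0]}$ for the corresponding normalized solution.

\subsection{The waves that make up the pattern}

\begin{theorem}\label{thm:pattern}
There exist centres $Z_1(A),\ldots,Z_K(A)$ whose mutual distances tend to infinity, admissible spaces $U_1,\ldots,U_K$ of positive size, and $\gamma_0>0$, such that
\begin{equation}\label{decomp}
\hat q_k^A(Z)=1+\sum_{i=1}^K\Big(\hat q_{k,U_i}\big(Z-Z_i(A)\big)-1\Big)+\cO(A^{-\gamma_0})
\end{equation}
uniformly on the whole plane, for $1\le k\le n$. They have the following properties.
\begin{enumerate}
\item[(1)] Each $Z_i(A)/A$ tends to a root $z_0$ of $W_{\cN}$; we say that the wave belongs to $z_0$. The sizes of the waves belonging to $z_0$ add up to the multiplicity of $z_0$.
\item[(2)] If $0$ is a root, exactly one wave belongs to it. It is centred at the origin, has type $\mu(0)$, and has all internal parameters equal to zero.
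\item[(3)] Every wave belonging to a nonzero root has type $\delta_p$ with
\begin{equation}\label{bound}
1\le p\le\left\lfloor\frac{n+1}{2}\right\rfloor .
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Secs.\ \ref{pf:decomp} and \ref{pf:bound}. The bound \eqref{bound} involves neither $\cN$ nor the multiplicity of the root.

A \emph{profile at} $z_0$ is a nonconstant, locally uniform limit of the vector $\big(\hat q_k^A(Z_*+\cdot\,)\big)_{k}$ along a sequence of pairs $(A,Z_*)$ with $A\to\infty$ and $Z_*/A\to z_0$. By \eqref{decomp}, the profiles at $z_0$ are exactly the translates of the waves belonging to $z_0$. The next theorem determines all of them.

\begin{theorem}\label{thm:list}
Fix $n\ge1$ and $z_0\ne0$, and put $\vartheta=\Re z_0/(\Re z_0+2\ii\,\Im z_0)$. A normalized RW is a profile at $z_0$ for some choice of $\cN$ and $\kappa_{l,j}$ if and only if it has the following form for some $p$ satisfying \eqref{bound}. Its index vector has entries $1$ in the positions $1,3,\ldots,2p-1$ and $0$ elsewhere, and its internal parameters are
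\begin{equation}\label{list}
d_{2i-1,j}=c_j+(p-i)\,\frac{3-\vartheta^j}{j},\qquad 1\le i\le p,\quad 1\le j\le 2i-1,
\end{equation}
where $c_1,\ldots,c_{2p-1}$ are arbitrary complex constants.
\end{theorem}

The proof is in Secs.\ \ref{pf:bound} and \ref{pf:real}. It constructs a suitable $\cN$ and $\kappa_{l,j}$ in at most $p$ linear steps.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(1)] The bound \eqref{bound} is attained for every $n$. In particular, the nonzero roots split into first-order RWs for all $\cN$ and all $\kappa_{l,j}$ if and only if $n\le2$.
\item[(2)] There is a constant $C_n$, depending only on $n$, such that for all $\cN$, all $\kappa_{l,j}$ and every function $\rho(A)\to\infty$,
\[
\limsup_{A\to\infty}\ \sup_{|Z|\ge\rho(A)}|q_k^{\cN}|\le C_n|a_k| .
\]
\end{enumerate}
\end{corollary}

Part (1) is immediate from Theorem \ref{thm:list} and Lemma \ref{lem:dict}(c). For (2), note that $w$ and $y_k$ depend only on $n$ and $k$. By \eqref{decomp} and \eqref{bound}, we may take for $C_n$ the maximum of the $|Q_k|$ over the compact set of all spaces of polynomials of degree at most $n$.

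\subsection{The geometry of a cluster}

Let $z_0\ne0$ be a root, with set of vanishing orders $B$ and root type $\mu$. Put
\[
\sigma=\sigma_2(z_0)=\Re z_0+2\ii\,\Im z_0,\qquad H_\mu=\Wr\{\He_m:m\in B\},
\]
where $\He_m=\ee^{-\partial^2/2}z^m$ are the Hermite polynomials.

\begin{theorem}\label{thm:geom}
\begin{enumerate}
\item[(1)] Every wave belonging to $z_0$ has its centre at
\begin{equation}\label{pos}
Z_i=z_0A+\xi\,(-2\sigma A)^{1/2}+o(A^{1/2})
\end{equation}
for a root $\xi$ of $H_\mu$. The sizes of the waves with a given $\xi$ add up to the multiplicity of $\xi$. If $\xi$ is simple, the error in \eqref{pos} is $\cO(1)$, and the centre can be chosen so that $\hat q_k^A(Z)=\hat q_k^{[1]}(Z-Z_i)+\cO(A^{-1/2})$ for $Z-Z_i$ bounded.
\item[(2)] Let $Z_i$ belong to $z_0$, and let $0<\gamma<1/2$ be rational. The finite limits of $(Z_j-Z_i)/A^\gamma$, each counted $|U_j|$ times, are the roots of a translated Adler--Moser polynomial.
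\item[(3)] If $n=2$, all roots of $H_\mu$ are simple. Hence, for the Manakov system, $z_0$ always produces exactly $|\mu|$ first-order RWs, at the points $z_0A+\xi(-2\sigma A)^{1/2}+\cO(1)$ with $H_\mu(\xi)=0$.
\end{enumerate}
\end{theorem}

The proof is in Sec.\ \ref{pf:geom}. For $n=2$ the $H_\mu$ are the generalized Okamoto polynomials \cite{BDS}. The simplicity of their roots is known \cite{NY}, and we include a short argument. For $n=1$ we have $H_\mu\propto\xi^{|\mu|}$, so the scale $A^{1/2}$ does not appear in the scalar problem.

The single-power form is essential for \eqref{bound}. The correction terms of \cite{LL25} preserve the whole root type, at any root.

\begin{prop}\label{prop:comp}
Let $z_0$ be any root of any $W_{\cN}$, with set of vanishing orders $B$. Take $d_{l,1}=\kappa_{l,1}A$ and $d_{l,j}=\kappa_{l,j}A^j-\sigma_j(z_0)A$ for $j\ge2$. Then, for $Z-z_0A$ bounded,
\[
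q_k^{\cN}/q_k^{[0]}=\hat q_{k,E_B}(Z-z_0A)+\cO(A^{-1}).
\]
\end{prop}

This extends the multiple-root asymptotics of \cite[Theorem 4(2)]{LL25} to every root and every index vector. The parameters $h_{1,j}$ that appear there can be replaced by zero, since by \eqref{w} they vanish unless $r\mid j$.

\section{Examples of RW patterns at multiple roots}\label{sec:ex}

The examples below are exact calculations. They use the dilation $D_\rho\phi(z)=\phi(z/\rho)$ and the spaces
\begin{equation}\label{UA}
U_A(Z)=\ee^{s_Z(\partial)}D_AV,\qquad\text{for which}\quad \hat q_k^A(Z)=Q_k(U_A(Z))
\end{equation}
by Lemma \ref{lem:dict}(a). Parameters that are not listed are zero.

\begin{enumerate}
\item[(1)] \textbf{Two double roots in the Manakov system.}
Let $n=2$, $\cN=[2,0]$, $\kappa_{1,2}=-1/2$ and $\kappa_{1,4}=-1/4$. Then $W_{\cN}=(z^2-1)^2$. Both roots have type $(2)$, and $H_{(2)}\propto\xi^2-1$. The pattern consists of four first-order RWs, at
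\[
Z=A\pm\ii\sqrt{2A}+\cO(1),\qquad Z=-A\pm\sqrt{2A}+\cO(1).
\]

\item[(2)] \textbf{A triple root that need not split.}
Let $n\ge3$, $\cN=[0,1,1,0,\ldots,0]$ and $c\ne0$, and take
\[
\kappa_{2,1}=c^{-1}-1,\qquad \kappa_{2,2}=-\tfrac12c^{-2},\qquad \kappa_{3,1}=-1 .
\]
Then $\ee^{\partial}V=\spn\{e_1+ce_2,\,e_3\}$ and $W_{\cN}=(z-1)^3(z-1+4/c)$. By \eqref{sigma}, the space $U_A(A)$ has the basis
\begin{equation}\label{exbasis}
e_1+ce_0+\frac cA e_2,\qquad e_3-ce_2+(1-c)Ae_0 .
\end{equation}
If $c\neq1$, then $D_{A^{-1/3}}U_A(A)$ tends to a space with Wronskian $z^3/3-(1-c)$. By Lemma \ref{lem:count} below, the root $z=1$ gives a triangle of first-order RWs at $Z=A+\zeta A^{1/3}+o(A^{1/3})$, where $\zeta^3=3(1-c)$.

If $c=1$, then $U_A(A)=\spn\{e_1+e_0,\,e_3-e_2\}+\cO(A^{-1})$. The root now gives a single RW of size three at $Z=A$. Its index vector is $[1,0,1,0,\ldots,0]$ and its parameters are $d_{1,1}=1$ and $d_{3,j}=-1/j$, in agreement with \eqref{list}.

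\item[(3)] \textbf{A pentagon of radius $A^{2/5}$.}
Let $n\ge5$. In the previous example, also set $N_5=1$ and $\kappa_{5,1}=-1$. The root $z=1$ then has type $\delta_3$. A basis of $U_A(A)$ consists of \eqref{exbasis} together with
\[
e_5+\big((1+\tfrac c2)A-c\big)e_2+\big(\tfrac c2A^2+(1-c)A\big)e_0 .
\]
Hence $D_{A^{-2/5}}U_A(A)\to\spn\{e_1,\,e_3,\,e_5+\frac c2e_0\}$, whose Wronskian is $z^6/45+cz/2$. The sixfold root gives five first-order RWs at $Z=A+\zeta A^{2/5}+o(A^{2/5})$, where $\zeta^5=-45c/2$, and one more at the centre. In the scalar equation a nonzero sixfold root always gives a triangle \cite{YY25}.
\end{enumerate}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:roots}}\label{pf:roots}

If $\phi\in V$ vanishes at $z_0$ to exact order $m\ge r$, then $\partial^r\phi\in V$ vanishes there to exact order $m-r$. So $\mu(z_0)$ is an $r$-core. Choose a basis with distinct vanishing orders $m_1<\cdots<m_N$. The lowest term of its Wronskian is a nonzero Vandermonde multiple of $(z-z_0)^{\sum_i(m_i-i+1)}$. This proves (1).

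For (2), let $B=\{m_1<\cdots<m_N\}$ now be the set of degrees of $V$. Summing the exponent in \eqref{V} gives
\[
\ee^{(a-\kappa_{1,1})\partial}V=(1-a\partial)^{-1}(1-a^r\partial^r)^{1/r}E_B=(1-a\partial)^{-1}E_B .
\]
This space has the basis $\psi_i=\sum_{m\le m_i}a^{m_i-m}e_m$. The polynomial $\psi_1$ does not vanish at $0$, and $\psi_{i+1}-a^{m_{i+1}-m_i}\psi_i$ vanishes there to exact order $m_i+1$. The vanishing orders are therefore $0,m_1+1,\ldots,m_{N-1}+1$. Their partition is $\nu$ without its largest part. \hfill$\square$

\subsection{Preliminary estimates and proof of Proposition \ref{prop:comp}}

We work in the Grassmannian $G$ of $N$-dimensional spaces of polynomials of degree less than a fixed large $M$. It is a compact real algebraic manifold. The functions $Q_k$ are smooth on $G$, hence Lipschitz, and $\Wr U$ depends continuously on $U$ up to a factor. Put $E_*=\spn\{e_0,\ldots,e_{N-1}\}$, so that $Q_k(E_*)=1$ by Lemma \ref{lem:dict}(b). We have $D_\rho e_m=\rho^{-m}e_m$ and $D_\rho\partial D_\rho^{-1}=\rho\partial$.

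Define $F_U(Z)=\Wr(\ee^{s_Z(\partial)}U)(0)$. It is a polynomial in $\Re Z$ and $\Im Z$, determined up to a constant factor. We use four facts.

\begin{enumerate}
\item[(F1)] \emph{If $U$ has vanishing orders $B$ at $0$, then $D_\rho U=E_B+\cO(\rho^{-1})$ as $\rho\to\infty$, uniformly on compact sets of such $U$. If $U$ has degrees $B$, then $D_{1/\rho}U=E_B+\cO(\rho^{-1})$.} Both statements are read off from an echelon basis.

\item[(F2)] \emph{If $\Wr U$ has no root in $|z|<\rho$, where $\rho\ge1$, then $\dist(U,E_*)\le C/\rho$.} By Hurwitz's theorem, the spaces whose Wronskian has no root in $|z|<1$ form a compact set. All of them have vanishing orders $0,\ldots,N-1$ at $0$. The space $D_{1/\rho}U$ lies in this set, so (F1) applies.

\item[(F3)] \emph{$F_U(Z)=cZ^{|U|}+\cO(|Z|^{|U|-1})$ with $c\ne0$. So $F_U$ has winding number $|U|$ on large circles.} Indeed, $\Wr(\exp(\sum_j t_j\partial^j)U)(0)$ has weighted degree at most $|U|$ when $t_j$ has weight $j$. It equals $(\Wr U)(t_1)$ when $t_2=t_3=\cdots=0$. Every other monomial has ordinary degree less than $|U|$.

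\item[(F4)] \emph{If $\rho\to\infty$ and $U$ varies so that $D_{1/\rho}U\to\tilde U$, then a constant multiple of $F_U(\rho\zeta)$ converges to $(\Wr\tilde U)(\zeta)$, locally uniformly in $\zeta$.} This follows from
\begin{equation}\label{rescale}
D_{1/\rho}\,\ee^{s_{\rho\zeta}(\partial)}U=\exp\Big(\zeta\partial+\sum_{j\ge2}\rho^{1-j}\sigma_j(\zeta)\partial^j\Big)D_{1/\rho}U .
\end{equation}
\end{enumerate}

In Proposition \ref{prop:comp}, the space attached to the point $Z=z_0A$ is $\ee^{z_0A\partial}D_AV=D_A\ee^{z_0\partial}V$. By (F1) it equals $E_B+\cO(A^{-1})$. Since $s_Z$ is additive in $Z$, the proposition follows.

\begin{lemma}\label{lem:far}
There is a constant $C$ such that, for all $U\in G$ and $Z\in\C$,
\[
|\hat q_{k,U}(Z)-1|\le\frac{C}{1+\dist(Z,\{F_U=0\})}.
\]
\end{lemma}

\noindent\emph{Proof.}
Replacing $U$ by $\ee^{s_Z(\partial)}U$, we may take $Z=0$. We may also assume $U\ne E_*$. Let $\rho$ and $\delta$ be the least moduli of the zeros of $\Wr U$ and $F_U$, respectively. By (F2), it suffices to show that $\delta\le C(1+\rho)$.

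Suppose that $\delta/(1+\rho)\to\infty$ along a sequence of spaces, and put $R=\sqrt{\delta(1+\rho)}$. Along a subsequence, $D_{1/R}U\to\tilde U$. Since $\rho/R\to0$, the Wronskian of $\tilde U$ vanishes at $0$. By (F4), $F_U(R\zeta)$ eventually has positive winding number on a small circle around $0$, so it vanishes inside that circle. This contradicts $\delta/R\to\infty$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:pattern}: the decomposition and parts (1), (2)}\label{pf:decomp}

We use the following standard facts of real algebraic geometry \cite{BCR}.
\begin{itemize}
\item Sets and functions defined from semialgebraic data by quantifiers, such as suprema, are semialgebraic.
\item A semialgebraic function of $A$ has a convergent Puiseux expansion at infinity. In particular, a semialgebraic curve $U(A)$ in $G$ has a limit, and $A\,\mathrm dU/\mathrm dA\to0$.
\item The number of connected components of a real algebraic subset of the plane is bounded in terms of the degrees of its equations.
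\end{itemize}

Let $F_A=F_{D_AV}$. Its zero set $\mathcal Z_A$ is compact and nonempty by (F3), and it depends semialgebraically on $A$. We choose semialgebraic curves $Z_i(A)\in\mathcal Z_A$ one at a time. If $W_{\cN}(0)=0$ we start with $Z_1=0$; otherwise $Z_1$ is any such curve. Given $Z_1,\ldots,Z_i$, the function
\[
\max_{Z\in\mathcal Z_A}\ \min_{j\le i}|Z-Z_j(A)|
\]
is either bounded or tends to infinity. In the first case we stop. In the second case we let $Z_{i+1}(A)$ be the lexicographically least maximizer.

Put $U_i=\lim_{A\to\infty}U_A(Z_i(A))$. This space is admissible. Its Wronskian vanishes at $0$, so $|U_i|\ge1$. A constant multiple of $F_A(Z_i+\zeta)$ converges locally uniformly to $F_{U_i}(\zeta)$. Hence, for any fixed large $R_0$ and all large $A$, the function $F_A$ has no zero on the circle $|Z-Z_i|=R_0$ and has winding number $|U_i|$ there. For large $A$ the corresponding discs are disjoint, and each contains a component of $\mathcal Z_A$. The number of components is bounded independently of $A$, so the process stops after $K$ steps, say. Increasing $R_0$, we may assume that the $K$ discs cover $\mathcal Z_A$.

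Fix $R>R_0$. On each disc $|Z-Z_i|\le R$, the function $\hat q_k^A(Z)-\hat q_{k,U_i}(Z-Z_i)$ tends to zero uniformly. The other summands in \eqref{decomp} tend to zero there by Lemma \ref{lem:far}. Outside these discs, the same lemma bounds $\hat q_k^A-1$ and every summand by $C/(R-R_0)$. Since $R$ is arbitrary, the supremum of the error in \eqref{decomp} tends to zero. This supremum is a semialgebraic function of $A$, so it is $\cO(A^{-\gamma_0})$ for some $\gamma_0>0$.

\begin{lemma}\label{lem:count}
Let $Z_*(A)$ be a semialgebraic curve, let $\gamma>0$ be rational, and put $\tilde U=\lim_{A\to\infty} D_{A^{-\gamma}}U_A(Z_*(A))$. For each $\zeta_0\in\C$, the sum of the sizes $|U_i|$ over the indices with $(Z_i-Z_*)/A^\gamma\to\zeta_0$ equals the order of vanishing of $\Wr\tilde U$ at $\zeta_0$.
\end{lemma}

\noindent\emph{Proof.}
Each ratio $(Z_i-Z_*)/A^\gamma$ converges or tends to infinity. Take a small closed disc about $\zeta_0$ that contains no other limit and no other root of $\Wr\tilde U$. Consider the winding number of $F_A(Z_*+A^\gamma\zeta)$ on its boundary, for large $A$. It is the stated sum, because the $K$ discs above cover $\mathcal Z_A$. It is also the stated order of vanishing, by (F4). \hfill$\square$

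\medskip
By (F3), $\sum_i|U_i|=\Gamma$. Lemma \ref{lem:count} with $Z_*=0$ and $\gamma=1$ has $\tilde U=V$, and it already accounts for this total. This proves (1). If $0$ is a root, then $U_1=\lim D_AV$ is a monomial space of type $\mu(0)$ by (F1). Its size is the full multiplicity of $0$, which proves (2). \hfill$\square$

\subsection{Proof of Theorem \ref{thm:pattern}(3) and of necessity in Theorem \ref{thm:list}}\label{pf:bound}

A linear operator $X$ on the polynomials of degree less than $M$ defines a vector field on $G$. We write $X\cdot U$ for its value at $U$. It vanishes exactly when $XU\subset U$.

Let $\theta=-z\partial$, so that $D_A=A^\theta$ and $[\theta,\partial^j]=j\partial^j$. Let $Z(A)$ be semialgebraic with $Z(A)/A\to z_0\ne0$. Its Puiseux expansion shows that $Z'(A)\to z_0$. For rational $\gamma\ge0$ put
\[
\tilde U_A=D_{A^{-\gamma}}U_A(Z(A))=\exp\Big(\sum_jA^{-\gamma j}\sigma_j(Z(A))\partial^j\Big)A^{(1-\gamma)\theta}V .
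\]
Differentiating, and using $\ee^{t\partial^j}\theta\,\ee^{-t\partial^j}=\theta-jt\partial^j$, we obtain
\begin{equation}\label{flow}
\begin{aligned}
A\frac{\mathrm d\tilde U_A}{\mathrm dA}&=\Big((1-\gamma)\theta+\sum_{j\ge1}\alpha_j\partial^j\Big)\cdot\tilde U_A,\\
\alpha_j&=A^{-\gamma j}\big(A\sigma_j(Z')-j\sigma_j(Z)\big)=A^{1-\gamma j}\big((1-j)\sigma_j(z_0)+o(1)\big).
\end{aligned}
\end{equation}

Take $\gamma=0$ and $Z=Z_i$, divide \eqref{flow} by $A$, and let $A\to\infty$. The left side tends to zero. Therefore
\begin{equation}\label{inv}
f(\partial)U_i\subset U_i,\qquad
f(\eps)=\sum_{j\ge2}(j-1)\sigma_j(z_0)\eps^j=\sigma\eps^2+2\sigma_3(z_0)\eps^3+\cdots .
\end{equation}
Both displayed coefficients are nonzero, by \eqref{sigma}.

Reduce $U_i$ by Lemma \ref{lem:dict}(b) to a space $U$ that does not contain $1$. This space is still invariant under $f(\partial)$ and $\partial^r$. The operator $f(\partial)$ lowers every degree $m\ge2$ by exactly two. Since the degree $0$ does not occur in $U$, the degrees are $1,3,\ldots,2p-1$ for some $p\ge1$.

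Next we find an operator of odd order that preserves $U$. If $r$ is odd, we take $\partial^r$. If $r$ is even, we take
\[
f(\partial)^{r/2}-\sigma^{r/2}\partial^r=r\,\sigma^{r/2-1}\sigma_3(z_0)\,\partial^{r+1}+\cdots .
\]
If its order were at most $2p-1$, it would map the element of degree $2p-1$ to an element of even degree, which is impossible. So $2p-1<r$ for odd $r$, and $2p-1<r+1$ for even $r$. In both cases $2p-1\le n$, which is \eqref{bound}.

It remains to describe these invariant spaces. On polynomials of degree at most $n$, Eq.\ \eqref{sigma} allows us to replace $f$ by
\[
\sum_{j\ge2}(j-1)(\Re z_0+\ii j\,\Im z_0)\eps^j=\sigma\eps^2\,\frac{1-\vartheta\eps}{(1-\eps)^3}
=\sigma\eps^2\exp\Big(\sum_{j\ge1}\frac{3-\vartheta^j}{j}\eps^j\Big).
\]
Write an element of $U$ of top degree as $\phi=[\eps^{2p-1}]\exp(z\eps+\sum_j c_j\eps^j)$. Then $U$ is spanned by the polynomials $(f(\partial)/\sigma)^{p-i}\phi$, $1\le i\le p$. These are the polynomials of Lemma \ref{lem:dict}(a) with the parameters \eqref{list}. Conversely, every space with these parameters is invariant under $f(\partial)$. Translations change only the $c_j$, so necessity in Theorem \ref{thm:list} follows. \hfill$\square$

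\subsection{Proof of sufficiency in Theorem \ref{thm:list}}\label{pf:real}

Let $U$ be invariant under $f(\partial)$, with degrees $1,3,\ldots,2p-1$ and $2p\le r$. We construct an admissible $V$ for which $U_A(z_0A)$ converges to a space giving a translate of the wave of $U$. In this subsection $\sigma_j$ means $\sigma_j(z_0)$.

\medskip\noindent\emph{Step 1: Laurent series.}
Extend the basis $e_m$ to all integers $m$ by identifying $e_m$ with $\eps^{-m}\in\C((\eps))$. Then $\C[z]=\C((\eps))/\eps\C[[\eps]]$, the operator $\partial$ becomes multiplication by $\eps$, and still $D_\rho e_m=\rho^{-m}e_m$ and $\theta e_m=-me_m$.

A \emph{lattice} is a subspace $L$ with $\eps^P\C[[\eps]]\subset L\subset\eps^{-P}\C[[\eps]]$ for some $P\ge1$. It determines the space of polynomials $\eps^{1-P}L/\eps\C[[\eps]]$, which is admissible if $\eps^rL\subset L$. This assignment commutes with dilations and with multiplication by invertible power series. By Lemma \ref{lem:dict}(b), the resulting wave does not depend on $P$.

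Let $L_U$ be the preimage of $U$ in $\C((\eps))$. It is enough to find a lattice $L$ with $\eps^rL\subset L$ such that
\begin{equation}\label{LA}
L(A):=\exp\Big(A\sum_{j\ge2}\sigma_j\eps^j\Big)D_AL\longrightarrow L_U .
\end{equation}
Indeed, $L(A)=\ee^{s_{z_0A}}D_A\ee^{-z_0\eps}L$. We then take the admissible space determined by $\ee^{-z_0\eps}L$ and reduce it to the form \eqref{V}. This gives $\cN$ and the $\kappa_{l,j}$.

\medskip\noindent\emph{Step 2: coordinates.}
Let $I=\{m<0\}\cup\{1,3,\ldots,2p-1\}$ and $J=\mathbb Z\setminus I$. Let $L_I$ be the lattice of series supported on $I$. It is invariant under $\eps^2$, and also under $\eps^r$ because $2p\le r$.

For fixed $P$, the lattices near $L_I$ are graphs of finite matrices $R$ from the $I$-coordinates to the $J$-coordinates. An entry $e_m\mapsto e_{m-h}$ is said to have \emph{weight} $h$. Entries of positive weight exist only for odd $h\le2p-1$, and they correspond to $m=h,h+2,\ldots,2p-1$.

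The lattice $L_U$ is the graph of a matrix $R_U$ that has only positive weights. Replacing $U$ by its translate $\ee^{s_Z(\partial)}U$ adds $Z$ to each of the $p$ entries of weight one. So we may assume that these entries sum to zero.

\medskip\noindent\emph{Step 3: the ansatz.}
We look for $L=gL_I$, where $g$ is a finite product of factors $1+T$. Each $T$ has a \emph{step} $j$ with $1\le j\le2p-1$. It sends $e_m$ to a constant multiple of $e_{m+j}$ for $m$ in one residue class modulo $r$, with the same constant throughout the class, and it kills all other $e_m$. Such a $T$ commutes with $\eps^r$. Also $T^2=0$, because $r\nmid j$. Hence $L$ is a lattice with $\eps^rL\subset L$.

Put $\eta=A^{-1/2}$. Then
\begin{equation}\label{eta}
D_\eta L(A)=\exp\Big(\sum_{i\ge2}\sigma_i\eta^{i-2}\eps^i\Big)\,g(\eta)L_I ,
\end{equation}
where $g(\eta)$ is obtained from $g$ by replacing each $T$ of step $j$ by $\eta^jT$. Both $g(\eta)$ and its inverse are polynomial in $\eta$. So \eqref{eta} is an analytic curve of lattices, and at $\eta=0$ it equals $\ee^{\sigma\eps^2}L_I=L_I$. Its matrix $\tilde R(\eta)$ is therefore analytic, with $\tilde R(0)=0$.

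The matrix $R(A)$ of $L(A)$ is obtained from $\tilde R(\eta)$ by multiplying the entries of weight $h$ by $\eta^{-h}$. It is rational in $A$, so it has a Laurent expansion at infinity. To a term of weight $h$ that is proportional to $A^a$ we assign the \emph{level} $h-2a$. This is the power of $\eta$ that the term carries in $\tilde R$. Thus all terms of $R(A)$ have level at least $1$, and the same is true of $R_U$.

Put $Y=R(A)-R_U$. Let $Y_{j,a}$ be its term of level $j$ that is proportional to $A^a$; it has weight $j+2a$. We need $Y_{j,a}=0$ for all $a\ge0$. By Step 2 this is automatic unless $j\in\{1,3,\ldots,2p-1\}$. We treat these levels in increasing order, starting from $g=1$. Assume that
\begin{equation}\label{hyp}
Y_{i,a}=0\qquad\text{for all }i<j\text{ and }a\ge0 .
\end{equation}

\medskip\noindent\emph{Step 4: removing $Y_{j,0}$.}
Let $u$ be an $r$-periodic function on $\mathbb Z$, and let $Te_m=u(m)e_{m+j}$. Split $T$ into its $r$ pieces according to the residue of $m$, and multiply $g$ on the left by the corresponding $r$ factors. By \eqref{eta}, this changes $\tilde R$ by
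\[
\eta^j\big(\ee^{\sigma\eps^2}T\ee^{-\sigma\eps^2}\big)_{JI}+\cO(\eta^{j+1}),
\]
where the subscript denotes the block from $I$ to $J$. So the levels below $j$ do not change.

Put $(\nabla u)(m)=u(m)-u(m-2)$. Then $[\eps^2,T]e_m=(\nabla u)(m)e_{m+j-2}$. Iterating this identity, we see that $Y_{j,0}$ changes by
\[
e_m\longmapsto\frac{\sigma^j}{j!}(\nabla^ju)(m)\,e_{m-j},\qquad m=j,j+2,\ldots,2p-1 .
\]
The residues modulo $r$ of the odd integers form one cycle under $m\mapsto m+2$. Its length is $r$ for odd $r$ and $r/2$ for even $r$. On this cycle, $\nabla^j$ maps onto the functions with sum zero. The listed values of $m$ are distinct modulo $r$, and they miss a point of the cycle unless $j=1$ and $r=2p$. Apart from that case, the change can therefore be prescribed freely.

In the remaining case we are at the first step. Then $g=1$ and $R(A)$ has no entry of weight one. The required change is the weight-one part of $R_U$, which has sum zero by Step 2. So in every case we can arrange $Y_{j,0}=0$.

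\medskip\noindent\emph{Step 5: the growing terms of level $j$ vanish as well.}
Differentiating \eqref{LA} gives $\mathrm dL/\mathrm dA=(-f+\theta/A)\cdot L$. In graph coordinates this is the Riccati equation
\[
AR'-[\theta,R]=-A\,\Phi(R),\qquad \Phi(R)=f_{JI}+f_{JJ}R-Rf_{II}-Rf_{IJ}R .
\]
The commutator with $\theta$ multiplies an entry of weight $h$ by $h$. Since $U$ is invariant under $f(\partial)$, we have $\Phi(R_U)=0$. Hence
\begin{equation}\label{ric}
AY'-[\theta,Y]=[\theta,R_U]-A(f_{JJ}Y-Yf_{II})+A(Yf_{IJ}R_U+R_Uf_{IJ}Y+Yf_{IJ}Y).
\end{equation}

Levels add under products. The term $A\sigma\eps^2$ of $Af$ has level $0$, and its other terms have positive level. Consider the part of the right side of \eqref{ric} that has level $j$. It consists of three kinds of terms:
\begin{itemize}
\item terms of $[\theta,R_U]$, which do not depend on $A$;
\item the terms linear in $Y$ that involve $A\sigma\eps^2$ and the level-$j$ part of $Y$;
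\item products that contain at least one factor $Y$, and in which every factor $Y$ has level less than $j$.
\end{itemize}
By \eqref{hyp}, the products of the third kind contain no positive power of $A$. Comparing the terms of level $j$ that are proportional to $A^a$, for $a\ge1$, we get
\[
(j+a)\,Y_{j,a}=A\sigma\big((\eps^2)_{JJ}Y_{j,a-1}-Y_{j,a-1}(\eps^2)_{II}\big).
\]
Since $Y_{j,0}=0$, all $Y_{j,a}$ with $a\ge1$ vanish. This completes the induction.

After at most $p$ steps we have $R(A)=R_U+\cO(A^{-1})$, which is \eqref{LA}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:geom}}\label{pf:geom}

(1) With $\eta=A^{-1/2}$ we have
\begin{equation}\label{herm}
D_\eta U_A(z_0A+\zeta/\eta)=\exp\Big(\zeta\partial+\sum_{j\ge2}\big(\sigma_j(z_0)\eta^{j-2}+\sigma_j(\zeta)\eta^{j-1}\big)\partial^j\Big)D_{1/\eta}\ee^{z_0\partial}V .
\end{equation}
An echelon basis of $\ee^{z_0\partial}V$ shows that this family is real analytic in $(\eta,\zeta)$ up to $\eta=0$, where it equals $\ee^{\zeta\partial+\sigma\partial^2}E_B$. Let $\beta^2=-2\sigma$. Then $\ee^{\sigma\partial^2}z^m=\beta^m\He_m(z/\beta)$, so the Wronskian of $\ee^{\sigma\partial^2}E_B$ is $H_\mu(z/\beta)$. Now apply Lemma \ref{lem:count} with $Z_*=z_0A$ and $\gamma=1/2$. Since $\deg H_\mu=|\mu|$, this accounts for all the waves belonging to $z_0$.

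Suppose that $\xi$ is simple. The implicit function theorem gives $\zeta(\eta)=\beta\xi+\cO(\eta)$ such that the Wronskian of \eqref{herm} has a simple zero at $z=0$. For small $\eta\ge0$, these spaces form a compact family with vanishing orders $B_1=\{0,\ldots,N-2,N\}$. By (F1),
\[
U_A\big(z_0A+\zeta(\eta)/\eta\big)=E_{B_1}+\cO(\eta),
\]
and $E_{B_1}$ gives the wave \eqref{first}. The point $z_0A+\zeta(\eta)/\eta$ lies in $\mathcal Z_A$, so it is within bounded distance of the corresponding centre. It can therefore be used as that centre.

(2) Use \eqref{flow} with $Z=Z_i$ and $0<\gamma<1/2$. Then $|\alpha_2|\to\infty$, and $\alpha_j=o(\alpha_2)$ for $j\ge3$. Divide by $\max(|\alpha_1|,|\alpha_2|)$ and pass to a subsequence. The limit $\tilde U$ of $\tilde U_A$ is invariant under a nonzero operator $c_1\partial+c_2\partial^2$. If $c_1\neq0$, then on polynomials of bounded degree $\partial$ is a polynomial in this operator. So in every case $\partial^2\tilde U\subset\tilde U$. By Lemma \ref{lem:dict}(b) with $r=2$, $\Wr\tilde U$ is the Wronskian of polynomials $[\eps^{2i-1}]\,\ee^{z\eps+d(\eps)}$, $i=1,2,\ldots$. This is a translated Adler--Moser polynomial, and Lemma \ref{lem:count} gives the claim.

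(3) For $n=2$, the space $\ee^{\sigma\partial^2}E_B$ is invariant under $\partial^3$ and under $\ee^{\sigma\partial^2}z\partial\,\ee^{-\sigma\partial^2}=z\partial+2\sigma\partial^2$. Its vanishing orders at any point therefore define a partition that is both a $3$-core and a $2$-core. Such a partition is empty or equal to $(1)$. So all roots of $H_\mu$ are simple. \hfill$\square$

\section{Conclusions and Discussions}\label{sec:con}

We have classified the waves that occur in the patterns of the $n$-NLSE with single-power parameters, for all index vectors and all root multiplicities. A root at zero keeps its whole type. A nonzero root produces a cluster governed by a Wronskian--Hermite polynomial and then by Adler--Moser polynomials. The cluster ends in staircase RWs with at most $\lfloor(n+1)/2\rfloor$ rows, and the possible profiles are exactly those in \eqref{list}. Complete splitting into first-order RWs for all parameters is thus special to one and two components.

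Some questions remain. The exponent $\gamma_0$ in \eqref{decomp} is not explicit. For $n\ge3$ and given $\kappa_{l,j}$, the sub-clusters at a multiple root of $H_\mu$ must be computed from $U_A(Z)$, as in Sec.\ \ref{sec:ex}; we have no closed formula for them. We have also not determined the smallest index vector that realizes a given profile. Finally, the derivation of \eqref{inv} uses only the single-power scaling and the linearity of the phase in $x$ and $t$. This suggests that similar bounds hold in other integrable systems with determinant RWs.

\appendix
\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}

\subsection*{A.1. The solution formula}

In \cite{LL25} the local parameter is defined by $\lambda=\lambda_0+\lambda^{[1]}\eps^r$ and $\chi=\chi_0+\chi^{[1]}\eps+\cdots$. Our choice is $\lambda^{[1]}=\lambda_0-\lambda_0^*$ and $\chi^{[1]}=\chi_0-\chi_0^*$. Any other choice differs from it by a rescaling of $\eps$. This multiplies $d_{l,j}$ by the $j$th power of a constant, so it preserves the form \eqref{single}.

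With our choice, the constant $C_1$ of \cite{LL25} equals $1$. The vectors $\mathbf h_1$ and $\mathbf h_2^{[k]}$ there are the Taylor coefficients of $\ln(w/\eps)$ and $\ln y_k$. The vector $\mathbf x^{[l,+]}$ lists the coefficients of $s_Z+d_l+\tau$, where $\tau$ is a series in $\eps^r$ that does not depend on $l$. The Schur polynomials in \cite[Theorem 1]{LL25} are therefore
\[
S_{j-v}\big(\mathbf x^{[l,+]}+v\mathbf h_1\pm\mathbf h_2^{[k]}\big)=[\eps^j]\,w^vy_k^{\pm1}\ee^{s_Z+d_l+\tau}
\]
and their complex conjugates. The factor $\ee^{\tau}$ only adds to the row or column $(l,j)$ multiples of those indexed by $(l,j-r),(l,j-2r),\ldots$. It does not change the determinants, and \eqref{sol} follows.

\subsection*{A.2. Proof of Lemma \ref{lem:dict}}

(a) Let $\phi_{l,j}=[\eps^j]\,\ee^{z\eps+d_l}$. Then $\partial^r\phi_{l,j}=\phi_{l,j-r}$, and $(h(\partial)\phi_{l,j})(0)=[\eps^j]\,h\,\ee^{d_l}$ for any power series $h$. Comparing with \eqref{sol} proves the claim.

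(b) Take a basis $1,\phi_2,\ldots,\phi_N$ of $U$. We have $\Wr(1,\phi_2,\ldots,\phi_N)=\Wr(\phi_2',\ldots,\phi_N')$. Next, $y_k(\partial)^{\pm1}1=1$, and $(w(\partial)^v1)(0)$ equals $1$ for $v=0$ and $0$ otherwise. In both determinants defining $Q_k$, taking the Schur complement of the first diagonal entry therefore removes the term $v=0$. Hence $Q_k(U)=Q_k(w(\partial)U)$. By \eqref{w}, $w/\eps$ is an invertible series in $\eps^r$, so $w(\partial)U=\partial U$. The same argument applies to $\ee^{s_Z(\partial)}U$.

Now suppose that $U$ is admissible and $1\notin U$. Then no degree is divisible by $r$. In each residue class $l$ that occurs, write an element of highest degree $j$ as $[\eps^j]\,\ee^{z\eps+d_l}$. Its images under the powers of $\partial^r$ supply all the degrees in that class. This gives a basis of the form in (a).

(c) Use graph coordinates $e_m\mapsto e_{m+h}$, $m<N\le m+h$, near $E_*$. Only one of them has $h=1$. At a space $U'$ it equals $\omega=(\ln\Wr U')'(0)$.

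Let $B$ be the set of degrees of $U$. By (F1) and \eqref{rescale}, the space $D_{1/|Z|}\ee^{s_Z(\partial)}U$ is within $\cO(|Z|^{-1})$ of $\ee^{(Z/|Z|)\partial}E_B$. The latter has Wronskian $(z+Z/|Z|)^{|U|}$. Undoing the dilation, we find that at $\ee^{s_Z(\partial)}U$ we have $\omega=|U|/Z+\cO(|Z|^{-2})$, while all other coordinates are $\cO(|Z|^{-2})$.

Since $Q_k$ is smooth, $\hat q_{k,U}-1$ is a fixed real-linear function of $|U|/Z$, up to $\cO(|Z|^{-2})$. This function can be read off from $U=\spn\{e_0,\ldots,e_{N-2},e_N\}$. By (b), that space has the same wave as $\spn\{z\}$, which is \eqref{first}. Expanding \eqref{first} gives the claim. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Peregrine} D.~H. Peregrine, Water waves, nonlinear Schr\"odinger equations and their solutions, J. Austral. Math. Soc. Ser. B 25 (1983) 16--43.
\bibitem{OhtaYang} Y. Ohta, J. Yang, General high-order rogue waves and their dynamics in the nonlinear Schr\"odinger equation, Proc. R. Soc. A 468 (2012) 1716--1740.
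\bibitem{ZLY} G. Zhang, L. Ling, Z. Yan, Higher-order vector Peregrine solitons and asymptotic estimates for the multi-component nonlinear Schr\"odinger equations, arXiv:2012.15603.
\bibitem{ZHFW} G. Zhang, P. Huang, B.-F. Feng, C. Wu, Rogue waves and their patterns in the vector nonlinear Schr\"odinger equation, arXiv:2211.05603.
\bibitem{YY21} B. Yang, J. Yang, Rogue wave patterns in the nonlinear Schr\"odinger equation, Physica D 419 (2021) 132850.
\bibitem{YY23} B. Yang, J. Yang, Rogue wave patterns associated with Okamoto polynomial hierarchies, arXiv:2208.03214.
\bibitem{YY24} B. Yang, J. Yang, Rogue wave patterns associated with Adler--Moser polynomials in the nonlinear Schr\"odinger equation, Appl. Math. Lett. 148 (2024) 108871.
\bibitem{LL24} H. Lin, L. Ling, Rogue wave patterns associated with Adler--Moser polynomials featuring multiple roots in the nonlinear Schr\"odinger equation, arXiv:2405.19602.
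\bibitem{YY25} B. Yang, J. Yang, Triangular rogue clusters associated with multiple roots of Adler--Moser polynomials in integrable systems, arXiv:2504.01777.
\bibitem{LL25} H. Lin, L. Ling, Vector rogue wave patterns of the multi-component nonlinear Schr\"odinger equation and generalized mixed Adler--Moser polynomials, arXiv:2502.12424.
\bibitem{CWWZ} H. Chen, D. Wu, C. Wu, G. Zhang, Vector rogue wave patterns associated with generalized Hermite and Okamoto polynomials, arXiv:2609.14457.
\bibitem{WZ} C. Wu, G. Zhang, Zeros of the generalized Wronskian--Hermite polynomials, arXiv:2607.29027.
\bibitem{DLL} Z. Deng, H. Lin, L. Ling, Coexistence of two distinct rogue wave patterns in the coupled nonlinear Schr\"odinger equation, arXiv:2604.26757.
\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985) 5--65.
\bibitem{KvdL} V. Kac, J. van de Leur, Equivalence of formulations of the MKP hierarchy and its polynomial tau-functions, arXiv:1801.02845.
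\bibitem{YYlump} B. Yang, J. Yang, Pattern transformation in higher-order lumps of the Kadomtsev--Petviashvili I equation, arXiv:2110.00953.
\bibitem{YYring} B. Yang, J. Yang, Concentric-ring patterns of higher-order lumps in the Kadomtsev--Petviashvili I equation, arXiv:2411.17364.
\bibitem{BDS} N. Bonneux, C. Dunning, M. Stevens, Coefficients of Wronskian Hermite polynomials, Stud. Appl. Math. 144 (2020) 245--288.
\bibitem{NY} M. Noumi, Y. Yamada, Symmetries in the fourth Painlev\'e equation and Okamoto polynomials, Nagoya Math. J. 153 (1999) 53--86.
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, Real Algebraic Geometry, Springer, Berlin, 1998.
\end{thebibliography}

\end{document}
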